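# Steady Euler flows and zero-flux homologies: a proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peralta-Salas, Rechtman and Torres de Lizaur characterized, in terms of commuting zero-flux homologies, the non-vanishing volume-preserving fields on a closed 3-manifold with $H^1=0$ that are steady Euler flows for some metric. We give a short elementary proof of their theorem. The original proof obtains the 1-form dual to the velocity from the Hahn–Banach theorem in spaces of currents. We write this form down: it is a finite-time average of a primitive of the flux form.

## 1. The theorem

Throughout, $M$ is a closed manifold and $X$ is a nowhere vanishing vector field on $M$ with flow $\varphi_t$. Fields and forms are smooth. Chains are smooth singular chains with real coefficients, a *$k$-cycle* is a $k$-chain with zero boundary, and $c(\eta)$ means $\int_c\eta$.

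We use the definitions of [PRT]. A *1-current* is a continuous linear functional on 1-forms. Currents carry the weak topology, that is, the topology of convergence on each form. For $p\in M$ put $\delta_p(\eta)=\eta_p(X)$. The *foliation currents* form the closure of the set of finite sums $\sum a_i\delta_{p_i}$ with $a_i\ge0$. A *foliation cycle* is a foliation current that vanishes on exact forms, and $\mathcal C_X$ is the set of foliation cycles.

For a 2-form $\omega$, the set of boundaries of zero-flux chains is
$$\mathcal F_\omega=\{\partial c:\ c\text{ is a 2-chain with }c(\omega)=0\},$$
regarded as a set of 1-currents. If $M$ is a 3-manifold with a volume form $\mu$, and $Y$ is a vector field, we put $\mathcal F_Y=\mathcal F_{i_Y\mu}$.

A field $X$ that preserves $\mu$ is *Eulerisable* if there are a Riemannian metric $g$ and a function $B$ such that $\alpha=g(X,\cdot)$ satisfies the steady Euler equation $i_Xd\alpha=-dB$.

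**Theorem** ([PRT, Theorem 1.3]). *Let $M$ be a closed 3-manifold with $H^1(M;\mathbb R)=0$, and let $X$ be a nowhere vanishing field that preserves a volume form $\mu$. The following are equivalent.*

- (i) *$X$ is Eulerisable.*
- (ii) *There is a 1-form $\alpha$ such that $\alpha(X)>0$ and $i_Xd\alpha$ is closed.*
- (iii) *There is a field $Y\not\equiv0$ such that $[X,Y]=0$ and $\overline{\mathcal F_Y}\cap\mathcal C_X=\{0\}$.*
- (iii′) *There is a field $Y\not\equiv0$ such that $[X,Y]=0$ and no sequence in $\mathcal F_Y$ converges to a nonzero foliation cycle.*

In [PRT], (iii) and (iii′) appear as two wordings of one condition. We list both because the weak topology is not metrizable, so (iii′) is a priori weaker.

### The known proof

The substance of the theorem is (iii) ⇒ (ii). To my knowledge, the only proof in the literature is the original one; later work such as [C] quotes the result. That proof follows Sullivan's method [S1, S2] and uses:

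1. Sullivan's theorem that the cone of foliation currents has a compact convex base;
2. Hahn–Banach separation of this base from $\overline{\mathcal F_Y}$ in the space of 1-currents;
3. the identification of continuous functionals on currents with smooth forms;
4. a second application of Hahn–Banach, which produces a 2-current;
5. the approximation of an arbitrary 2-current by 2-chains.

McDuff's contact-type criterion [M], which corresponds to the case $Y=X$, also rests on Sullivan's theory and Hahn–Banach.

### What is new

Our proof uses none of these five ingredients. It needs the theorems of Stokes and de Rham, one diagonal subsequence, and the intermediate value theorem. It works under the weaker hypothesis (iii′), and it gives a formula for $\alpha$.

**Proposition.** *Let $M$ be closed and connected, of any dimension, with $H^1(M;\mathbb R)=0$. Let $\omega$ be a 2-form with $L_X\omega=0$, and suppose that no sequence in $\mathcal F_\omega$ converges to a nonzero foliation cycle. Then $\omega$ is exact. Moreover, for every primitive $\beta$ of $\omega$ there are an integer $n\geq1$ and a sign such that*
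$$\alpha=\pm\frac1n\int_0^n\varphi_t^*\beta\,dt$$
*satisfies $\alpha(X)>0$ and $d\alpha=\pm\omega$.*

The idea is to use the invariance of $\omega$ to build $\alpha$, whereas [PRT] uses it only after $\alpha$ has been found. By invariance, every time average of a primitive of $\omega$ is again a primitive. If each average vanished on $X$ at some point, the orbits through those points would produce a forbidden foliation cycle.

The individual devices are known. Taking limits of orbit averages goes back to Krylov and Bogolyubov [KB], and closing long orbits by short arcs goes back to Schwartzman [Sc]. Time averaging is a standard way to make a function positive; see [GL, Appendix]. Tao [T, §2] averages 1-forms along a flow to pass from $\theta(X)\geq 0$ to $\theta(X)>0$. Cancelling a small flux with a multiple of a fixed chain is taken from [PRT], and the easy implications in Section 3 are essentially the ones given there.

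### The cited result

Besides basic calculus on manifolds, we use only de Rham's theorem [L, Chapter 18]: integration identifies $H^k_{\rm dR}(M)$ with the dual of the real smooth singular homology $H_k(M;\mathbb R)$. We need two consequences.

- **(a)** If $H^1(M;\mathbb R)=0$, then every 1-cycle is the boundary of a 2-chain.
- **(b)** A 2-form $\omega$ with zero integral over every 2-cycle is exact. (It is closed because, by Stokes, $d\omega$ has zero integral over every 3-simplex.)

## 2. Proof of the Proposition

We begin with the classical construction of a foliation cycle from long orbits.

**Lemma.** *Let $M$ be connected, and let $x_1,x_2,\dots$ be any points of $M$. There are 1-cycles $z_n$ such that, for each 1-form $\eta$,*
$$z_n(\eta)=\frac1n\int_0^n\eta(X)(\varphi_tx_n)\,dt+O(1/n),\tag{1}$$
*and a subsequence of $(z_n)$ converges to a nonzero foliation cycle.*

*Proof.* Fix a Riemannian metric $h$. Let $\gamma_n$ be the orbit arc $t\mapsto\varphi_tx_n$, $0\le t\le n$. Let $\sigma_n$ be a shortest geodesic from $\varphi_nx_n$ back to $x_n$, and put $z_n=\frac1n(\gamma_n+\sigma_n)$. The length of $\sigma_n$ is at most the diameter of $M$, which gives (1).

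The functionals $\nu_n(f)=\frac1n\int_0^nf(\varphi_tx_n)\,dt$ have norm 1 on the separable space $C(M)$. By the diagonal argument, a subsequence converges at every $f$ to a bounded functional $\nu$ with $\nu(1)=1$. By (1), along this subsequence $z_n$ converges to the current $b(\eta)=\nu(\eta(X))$.

Each current $\frac1n\gamma_n$ is a limit of Riemann sums $\sum a_i\delta_{p_i}$ with $a_i>0$, so their limit $b$ is a foliation current. It is a foliation cycle because $b(df)=\lim z_n(df)=0$. It is nonzero because it takes the value $\nu(1)=1$ on the form $h(X,\cdot)/h(X,X)$. ∎

*Proof of the Proposition.*

**Step 1: $\omega$ is exact.** Otherwise, (b) gives a 2-cycle $S$ with $S(\omega)=1$. By (a), every 1-cycle has the form $\partial c$, and
$$\partial c=\partial\big(c-c(\omega)S\big)\in\mathcal F_\omega .$$
So $\mathcal F_\omega$ contains every 1-cycle, and the Lemma contradicts the hypothesis.

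**Step 2: some average of a primitive is nowhere zero on $X$.** Let $d\beta=\omega$. By (a) and Stokes,
$$\text{every 1-cycle } z \text{ with } z(\beta)=0 \text{ lies in } \mathcal F_\omega.\tag{2}$$
Put $\beta_n=\frac1n\int_0^n\varphi_t^*\beta\,dt$. Since the flow preserves both $\omega$ and $X$,
$$d\beta_n=\omega,\qquad \beta_n(X)(x)=\frac1n\int_0^n\beta(X)(\varphi_tx)\,dt .$$

Suppose that for every $n$ the function $\beta_n(X)$ has a zero $x_n$. Apply the Lemma to these points. By (1), the numbers $\varepsilon_n=z_n(\beta)$ tend to $0$. If some $\varepsilon_k$ is nonzero, fix such a $k$ and put $w=z_k/\varepsilon_k$; otherwise put $w=0$. In both cases the 1-cycles
$$z_n-\varepsilon_nw$$
vanish on $\beta$, so they lie in $\mathcal F_\omega$ by (2). Since $\varepsilon_nw\to0$, a subsequence of them converges to a nonzero foliation cycle. This contradicts the hypothesis.

Hence $\beta_n(X)$ has no zero for some $n$. As $M$ is connected, it has constant sign, and one of $\alpha=\pm\beta_n$ is the required form. ∎

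## 3. Proof of the Theorem

We use two identities, the first of which relies on $L_X\mu=0$:
$$L_X(i_Y\mu)=i_{[X,Y]}\mu,\qquad L_Xd\alpha=d(i_Xd\alpha).\tag{3}$$

**(iii) ⇒ (iii′).** The limit of a sequence in $\mathcal F_Y$ lies in $\overline{\mathcal F_Y}$.

**(iii′) ⇒ (ii).** By (3), the form $\omega=i_Y\mu$ satisfies $L_X\omega=0$. Chains and foliation cycles in a component of $M$ are also chains and foliation cycles in $M$. So the Proposition, which does not assume $\omega\not\equiv0$, applies to each component. It gives a form $\alpha$ with $\alpha(X)>0$ and with $d\alpha=\pm\omega$ on each component. By (3), $d(i_Xd\alpha)=\pm L_X\omega=0$.

**(ii) ⇒ (iii).** Define $Y$ by $i_Y\mu=d\alpha$. Then $[X,Y]=0$ by (3). If $Y\equiv0$, then $\alpha=df$ because $H^1(M;\mathbb R)=0$, and $\alpha(X)$ vanishes at a maximum of $f$. So $Y\not\equiv0$.

Let $b\in\overline{\mathcal F_Y}\cap\mathcal C_X$. By Stokes, every element of $\mathcal F_Y$ vanishes on $\alpha$, so $b(\alpha)=0$. Given a 1-form $\eta$, compactness gives a constant $C$ with $|\eta(X)|\le C\alpha(X)$ on $M$. This inequality passes to the sums $\sum a_i\delta_{p_i}$ with $a_i\geq0$, and then to their closure. Thus $|b(\eta)|\le C\,b(\alpha)=0$, and $b=0$.

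**(i) ⇒ (ii).** Take $\alpha=g(X,\cdot)$.

**(ii) ⇒ (i).** Let $h$ be any metric. Let $\pi v=v-\frac{\alpha(v)}{\alpha(X)}X$ be the projection onto $\ker\alpha$ along $X$. Then
$$g(u,v)=\frac{\alpha(u)\alpha(v)}{\alpha(X)}+h(\pi u,\pi v)\tag{4}$$
is a Riemannian metric with $g(X,\cdot)=\alpha$. The closed form $i_Xd\alpha$ is exact because $H^1(M;\mathbb R)=0$, so it equals $-dB$ for some function $B$. ∎

## 4. Two remarks

**The volume form.** Multiplying the second term of (4) by a positive function multiplies the Riemannian volume by that function and does not change $g(X,\cdot)$. So, as in [PRT], the metric can be chosen to have volume form $\mu$.

**Higher dimensions.** In Section 3, dimension three serves only to translate between the field $Y$ and the 2-form $\omega=i_Y\mu$. Replace "$Y\not\equiv0$ and $[X,Y]=0$" by "$\omega\not\equiv0$ and $L_X\omega=0$", and replace $\mathcal F_Y$ by $\mathcal F_\omega$. The same proof then gives the higher-dimensional characterization [PRT, Theorem 5.2].
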